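\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks,bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\dha}{d_{\mathrm{H}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}

\title{\textbf{Gromov-Hausdorff distances from integer lattices to Euclidean spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article concerns the Gromov-Hausdorff (GH) distance between $\Z^n$ and $\R^n$, both with the Euclidean metric. For $n\leq2$ it is known to equal the Hausdorff distance $\frac{\sqrt n}{2}$. We prove that this equality fails for every $n\geq3$, and that the GH distance between $\Z^3$ and $\R^3$ is exactly $\frac34$. We also show that the distance is $(\gamma+o(1))\sqrt n$ with $\sqrt{1/8}<\gamma\leq\sqrt{7/48}$, so neither the Hausdorff distance nor the lower bound given by the Jung constant is asymptotically sharp. These results rest on a formula valid for all lattices: the GH distance from a lattice to its ambient space is half the infimum of the diameters of its fundamental domains.
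\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this article is the Gromov-Hausdorff (GH) distance between the integer lattice $\Z^n$ and the Euclidean space $\R^n$. We begin with the two notions of distance involved. For nonempty subsets $A,B$ of a metric space, the \textit{Hausdorff distance} $\dha(A,B)$ is the infimum of the numbers $r$ such that each of $A,B$ lies in the $r$-neighborhood of the other. For nonempty metric spaces $X,Y$, the \textit{GH distance} $\dgh(X,Y)$ is the infimum of $\dha(X',Y')$ over all isometric copies $X',Y'$ of $X,Y$ inside a common metric space. In particular $\dgh(A,\R^n)\leq\dha(A,\R^n)$ for every nonempty $A\subseteq\R^n$.

Exact GH distances are known for few pairs of spaces, with round spheres as the most studied case (see e.g.\ \cite{LMS,KLM}). Another line of work compares $\dgh$ with $\dha$ when one space is a subset of the other. Adams, Frick, Majhi and McBride \cite{AFMM} did so for subsets of closed manifolds. Mikhailov and Tuzhilin \cite{MT} proved that $\dgh(A,\R^n)$ is finite if and only if $\dha(A,\R^n)$ is. Ivanov, Mikhailov and Tuzhilin then raised the following question, and answered it affirmatively for $n=1$.

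\begin{question}[{\cite[Section 3]{IMT}}]\label{QIMT}
Is $\dgh(A,\R^n)=\dha(A,\R^n)$ for the subsets $A\subseteq\R^n$ for which these distances are finite?
\end{question}

The basic example is $A=\Z^n$, whose Hausdorff distance to $\R^n$ is $\frac{\sqrt n}{2}$. Mikhailov solved the planar case of this example by means of asymptotic dimension.

\begin{theorem}[{\cite[Example 1]{Mi}}]\label{ThmZ2}
$\dgh(\Z^2,\R^2)=\frac{\sqrt2}{2}$.
\end{theorem}

More recently, Adams et al.\ \cite{Jung} bounded the GH distance from a subset to a finite-dimensional normed space from below, in terms of the Hausdorff distance and the Jung constant. For the integer lattice this gives the first inequality in
\begin{equation}\label{KnownBounds}
\sqrt{\frac{n+1}{8}}\leq\dgh(\Z^n,\R^n)\leq\frac{\sqrt n}{2}.
\end{equation}
To our knowledge these were the best available bounds for $n\geq3$. This article has two goals.
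\begin{enumerate}
\item We compute the distance in dimension three, and we settle Question \ref{QIMT} for $A=\Z^n$ in every dimension.
\item For large $n$, we improve both sides of \eqref{KnownBounds} by constant factors.
\end{enumerate}

\begin{theorem}\label{ThmZ3}
$\dgh(\Z^3,\R^3)=\frac34$. Moreover, $\dgh(\Z^n,\R^n)=\dha(\Z^n,\R^n)$ holds if and only if $n\leq2$.
\end{theorem}

\begin{theorem}\label{ThmZn}
The limit $\gamma:=\lim_{n\to\infty}\dgh(\Z^n,\R^n)/\sqrt n$ exists, and
\[
0.3535\ldots=\sqrt{\frac18}<\gamma\leq\sqrt{\frac7{48}}=0.3818\ldots
\]
\end{theorem}

We will compute GH distances through correspondences. A \textit{correspondence} between $X$ and $Y$ is a set $R\subseteq X\times Y$ which projects onto both factors. Its \textit{distortion} $\dis(R)$ is the supremum of $|d_X(x,x')-d_Y(y,y')|$ over $(x,y),(x',y')\in R$. The distortion of a map is given by the same formula, applied to its graph. By \cite[Theorem 7.3.25]{BBI},
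\begin{equation}\label{GHdis}
\dgh(X,Y)=\tfrac12\inf\{\dis(R);R\text{ is a correspondence between }X\text{ and }Y\}.
\end{equation}

\begin{definition}
Let $\Lambda\subseteq\R^n$ be a lattice of rank $n$. A \textit{covering set} for $\Lambda$ is a bounded set $D\subseteq\R^n$ with $D+\Lambda=\R^n$. We write $\Delta(\Lambda)$ for the infimum of the diameters of the covering sets for $\Lambda$.
\end{definition}

Every covering set contains a fundamental domain (a set of representatives of $\R^n/\Lambda$), so the infimum may also be taken over fundamental domains.

\begin{example}\label{ExRD}
A covering set $D$ defines a correspondence $R_D:=\{(x,\lambda)\in\R^n\times\Lambda;x-\lambda\in D\}$. Since $\big||x-x'|-|\lambda-\lambda'|\big|\leq|(x-\lambda)-(x'-\lambda')|$, we have $\dis(R_D)\leq\diam(D)$. The cube $D=\left[-\frac12,\frac12\right]^n$ gives the upper bound in \eqref{KnownBounds}.
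\end{example}

These periodic correspondences turn out to be the only ones we need.

\begin{theorem}\label{ThmFormula}
For every lattice $\Lambda\subseteq\R^n$ of rank $n$ we have $\dgh(\Lambda,\R^n)=\frac12\Delta(\Lambda)$.
\end{theorem}

Thus Theorem \ref{ThmZ3} says that, from dimension three on, the cube is not a fundamental domain of $\Z^n$ of least diameter. The analogous problem for surface area was studied in \cite{KORW}, and criteria for a convex body to be a covering set can be found in \cite{LX}.

\subsubsection*{Structure of the paper}
Section \ref{SecPrelim} collects notation and some elementary facts about covering sets.

Section \ref{SecFormula} contains the proof of Theorem \ref{ThmFormula}, in which Gallai's theorem is used to extract a periodic correspondence from an arbitrary one.

Section \ref{SecZ3} contains the proof of Theorem \ref{ThmZ3}. The optimal correspondence relates the points near the center of a unit cube with only four of its vertices, which form a regular tetrahedron. The device of distributing the neighborhood of a singular point among the vertices of a regular simplex was used for spheres in \cite{LMS,RM}. The matching lower bound is topological.

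Section \ref{SecZn} contains the proof of Theorem \ref{ThmZn}. It is independent of Section \ref{SecZ3}, and it uses four lemmas from probability which are postponed to Appendix \ref{SecApp}.

\subsubsection*{Main idea of Section \ref{SecZn}}
Choosing a fundamental domain of $\Z^n$ amounts to rounding each point of $[0,1)^n$ to an integer point, and we want the set of rounding errors to have small diameter. If $a\in[0,1)$ is rounded up exactly when it exceeds a uniform random threshold, the error has mean zero and variance at most $\frac14$. So two points rounded with independent thresholds have errors at mean square distance at most $\frac n2$.

There are far too many points to give each its own thresholds. Instead we fix $N$ independent lists of thresholds, and we round each point $x$ using a list which has little influence on $x$. Two errors can still point in opposite directions if each of the two points is influenced by the list that the other one uses. A tournament on the $N$ lists allows us to exclude this. What remains is the part of the error which no small collection of lists explains. It accounts for the difference between $\frac n2$ and our bound $\frac{7n}{12}+o(n)$ for the squared diameter.

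For the lower bound we show that, if the squared diameter were close to $\frac n2$, then the points near the center of the cube would be rounded to few lattice points, in the sense of entropy. Each of these lattice points would then receive points from nearly opposite directions, and this produces two errors which are too far apart.

Our arguments do not give the exact distance for any $n\geq4$, and the gap that we obtain between $\gamma$ and $\sqrt{1/8}$ is very small.

\begin{question}
What are the values of $\dgh(\Z^4,\R^4)$ and of $\gamma$?
\end{question}

\section{Notation and preliminaries}\label{SecPrelim}

We write $|x|$ and $x\cdot y$ for the Euclidean norm and scalar product, and $e_1,\dots,e_n$ for the standard basis. We also put $h:=\left(\frac12,\dots,\frac12\right)$ and $\Delta_n:=\Delta(\Z^n)$. A product of covering sets is a covering set, so
\begin{equation}\label{Subadd}
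\Delta_{m+n}^2\leq\Delta_m^2+\Delta_n^2.
\end{equation}

The open $\varepsilon$-neighborhood of a covering set is again a covering set. So in order to bound $\Delta_n$ from below it is enough to consider open covering sets.

\begin{definition}
Let $D$ be an open covering set for $\Z^n$. The \textit{cluster} of $x\in\R^n$ is the finite nonempty set
\[
C(x):=\{\lambda\in\Z^n;x-\lambda\in D\}.
\]
\end{definition}

As $x-C(x)\subseteq D$, every cluster has diameter at most $\diam(D)$. The sets $\lambda+D$ form a locally finite open cover of $\R^n$. We fix a partition of unity $(\varphi_\lambda)_{\lambda\in\Z^n}$ subordinate to it, so that $\varphi_\lambda(x)>0$ implies $\lambda\in C(x)$. The following standard facts are all the topology we need; for other topological lower bounds on GH distances to subsets see \cite{AFMM,Jung}.

\begin{prop}\label{PropOnto}
\leavevmode
\begin{enumerate}[label=\alph*)]
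\item A continuous map $g:\R^n\to\R^n$ with $\sup_x|g(x)-x|<\infty$ is surjective.
\item For any open covering set for $\Z^n$, each $z\in\R^n$ lies in the convex hull of some cluster.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M=\sup_x|g(x)-x|$ and $z\in\R^n$. The map $x\mapsto z+x-g(x)$ sends the closed ball of radius $M$ around $z$ into itself. By Brouwer's theorem it has a fixed point $x$, and then $g(x)=z$. Part b) follows by taking $g(x)=\sum_\lambda\varphi_\lambda(x)\lambda$, for which $x-g(x)$ always lies in the convex hull of $D$.
\end{proof}

\section{Distance from a lattice to $\R^n$}\label{SecFormula}

The proof of Theorem \ref{ThmFormula} has two ingredients. One is a weak form of the Hyers-Ulam theorem on approximate isometries \cite{HU,BS}, whose short proof we include.

\begin{lemma}\label{LemHU}
If $f:\R^n\to\R^n$ has distortion at most $\delta$ and $f(0)=0$, then there is an orthogonal map $U$ such that $|f(x)-Ux|\leq2\delta\sqrt n$ for all $x$.
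\end{lemma}

\begin{proof}
The identity $2x\cdot y=|x|^2+|y|^2-|x-y|^2$ gives
\begin{equation}\label{Polar}
|f(x)\cdot f(y)-x\cdot y|\leq2\delta(|x|+|y|+\delta).
\end{equation}
Along some sequence $k\to\infty$, each $f(ke_i)/k$ converges to a vector $w_i$. By \eqref{Polar} the vectors $w_i$ are orthonormal. Taking $y=ke_i$ in \eqref{Polar} and dividing by $k$, we get in the limit $|f(x)\cdot w_i-x_i|\leq2\delta$. So we may define $U$ by $Ue_i=w_i$.
\end{proof}

The other is Gallai's theorem (see \cite[Chapter 2]{GRS}): if a lattice $\Lambda$ is colored with finitely many colors and $S\subseteq\Lambda$ is finite, then $\lambda+kS$ is monochromatic for some $\lambda\in\Lambda$ and some integer $k\geq1$.

\begin{proof}[Proof of Theorem \ref{ThmFormula}]
By \eqref{GHdis} and Example \ref{ExRD}, it suffices to show that $\Delta(\Lambda)\leq\delta$ whenever some correspondence $R\subseteq\R^n\times\Lambda$ has distortion $\delta<\infty$. Choose a map $f:\R^n\to\Lambda$ whose graph lies in $R$. Subtracting $f(0)$ and precomposing with an orthogonal map do not change its distortion. So by Lemma \ref{LemHU} we may assume that $|x-f(x)|\leq2\delta\sqrt n$ for all $x$.

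Fix an integer $q\geq1$ and a set $P$ of representatives of $\frac1q\Lambda$ modulo $\Lambda$. Let $F$ be the finite set of points of $\frac1q\Lambda$ of norm at most $2\delta\sqrt n$. We give each $\lambda\in\Lambda$ the color
\[
\big(p+\lambda-f(p+\lambda)\big)_{p\in P}\in F^P.
\]
For each $N\geq1$, Gallai's theorem with $S=NqF$ provides a monochromatic set $\lambda_N+t_NF\subseteq\Lambda$ with $t_N\geq N$. Passing to a subsequence, we may assume that all these sets have the same color $(u_p)_{p\in P}$. Note that $u_p\in F\cap(p+\Lambda)$.

Given $p,p'\in P$, let $w=u_p-u_{p'}$ and consider the points
\[
x=p+\lambda_N+t_Nu_p,\qquad x'=p'+\lambda_N+t_Nu_{p'}.
\]
By the definition of the coloring, $f(x)=x-u_p$ and $f(x')=x'-u_{p'}$. Therefore
\[
\delta\geq|x-x'|-|f(x)-f(x')|=|p-p'+t_Nw|-|p-p'+(t_N-1)w|\xrightarrow{N\to\infty}|w|.
\]
So $D_0:=\{u_p;p\in P\}$ has diameter at most $\delta$, and $D_0+\Lambda=\frac1q\Lambda$. If $r=\dha(\Lambda,\R^n)$, the closed $\frac rq$-neighborhood of $D_0$ is thus a covering set for $\Lambda$. This gives $\Delta(\Lambda)\leq\delta+\frac{2r}q$, and $q$ was arbitrary.
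\end{proof}

\section{Distance from $\Z^3$ to $\R^3$}\label{SecZ3}

Our aim here is to show that $\Delta_3=\frac32$.

\subsection{An optimal correspondence between $\R^3$ and $\Z^3$}\label{SecZ3Up}

We cut four alternate corners off a cube, split each of them into three pieces, and translate each piece to the outside of a face of the cube. To avoid fractions we work with the lattice $6\Z^3$.

Let $\Gamma$ be the group of isometries of $\R^3$ which permute the coordinates and change an even number of signs. Let $P$ be the convex hull of the $\Gamma$-orbits of
\[
a=(3,3,3),\qquad b=(3,3,0),\qquad c=(4,2,2).
\]
The orbit $\Gamma a$ consists of four vertices of the cube $[-3,3]^3$, and $\Gamma b$ consists of the midpoints of its twelve edges.

\begin{prop}\label{PropP}
$P$ is a covering set for $6\Z^3$, and $\diam(P)=9$.
\end{prop}

\begin{proof}
The cube $[-3,3]^3$ is the union of the convex hull of $\Gamma a\cup\Gamma b$ and the four $\Gamma$-images of the tetrahedron with vertices
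\[
(-3,-3,-3),\quad(0,-3,-3),\quad(-3,0,-3),\quad(-3,-3,0).
\]
The barycenter of the last three vertices is $(-2,-2,-2)$. Subdividing at this point, we split the tetrahedron into three pieces, which are $\Gamma$-images of each other. One of them has vertices $(-3,-3,-3)$, $(-2,-2,-2)$, $(-3,0,-3)$, $(-3,-3,0)$. Adding $(6,0,0)$ to these four points gives
\[
(3,-3,-3)\in\Gamma a,\qquad(4,-2,-2)\in\Gamma c,\qquad(3,0,-3),\ (3,-3,0)\in\Gamma b.
\]
So this piece lies in the $\Gamma$-invariant set $P+6\Z^3$. It follows that $P+6\Z^3$ contains the whole cube, and hence is $\R^3$.

The diameter of $P$ is attained at two points of $\Gamma a\cup\Gamma b\cup\Gamma c$. For $u,v\in\{a,b,c\}$, the minimum of $u\cdot gv$ over $g\in\Gamma$ is found by matching the coordinates of $u$ and $v$ in all possible ways and negating the two largest of the three products. The results are
\[
\begin{array}{c|cccccc}
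(u,v)&(a,a)&(a,b)&(a,c)&(b,b)&(b,c)&(c,c)\\\hline
|u|^2+|v|^2&54&45&51&36&42&48\\
\min_gu\cdot gv&-9&-18&-12&-18&-18&-16\\
\max_g|u-gv|^2&72&81&75&72&78&80
\end{array}
\]
and the largest entry of the last row is $9^2$.
\end{proof}

Therefore $D=\frac16P$ is a covering set for $\Z^3$ of diameter $\frac32$, and the correspondence $R_D$ has distortion at most $\frac32$.

\subsection{Why no covering set has diameter less than $\frac32$}\label{SecZ3Low}

Suppose that $D$ is an open covering set for $\Z^3$ with $\diam(D)<\frac32$. Two distinct points of a cluster are then at distance $1$ or $\sqrt2$. So each cluster consists of vertices of one unit cube of the lattice, and contains no two opposite vertices of it. Let
\[
\Sigma:=\left\{t\in\left\{-\tfrac12,\tfrac12\right\}^3;t_1t_2t_3>0\right\}.
\]
There are $16$ ways to choose one vertex from each opposite pair of a unit cube, and they are of three kinds.
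\begin{itemize}
\item Two are \textit{regular tetrahedra}. We call them positive or negative according to whether they are translates of $\Sigma$ or of $-\Sigma$.
\item Six are \textit{squares}, that is, vertex sets of faces of the cube.
\item Eight are \textit{corners} $\{\lambda,\lambda+\epsilon_1e_1,\lambda+\epsilon_2e_2,\lambda+\epsilon_3e_3\}$, where $\epsilon_i=\pm1$. The sign of this corner is defined to be $\epsilon_1\epsilon_2\epsilon_3$.
\end{itemize}

\begin{lemma}\label{LemClusters}
No cluster is a square, and all clusters which are regular tetrahedra have the same sign.
\end{lemma}

\begin{proof}
By Proposition \ref{PropOnto}, the convex hull of some cluster $C$ contains $h$. Then $C\subseteq\{0,1\}^3$, so $C-h$ lies in $\Sigma\cup-\Sigma$ and contains at most one point of each pair $\pm t$. Up to scaling, the only linear relation among the four vectors of $\Sigma$ is $\sum_{t\in\Sigma}t=0$. This forces $C-h=\pm\Sigma$. Hence $u+\Sigma'\subseteq D$ for some $u\in\R^3$ and some $\Sigma'\in\{\Sigma,-\Sigma\}$.

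If some cluster were a regular tetrahedron of the other sign, $D$ would also contain a set $v-\Sigma'$, and
\[
\diam(D)^2\geq\frac14\sum_{t\in\Sigma'}|(u+t)-(v-t)|^2=|u-v|^2+3.
\]
If some cluster were a square, say orthogonal to $e_3$, then $D$ would contain the four points $v+\left(\pm\frac12,\pm\frac12,0\right)$ for some $v$. Pairing $u+t$ with $v-(t_1,t_2,0)$, we would get
\[
\diam(D)^2\geq\frac14\sum_{t\in\Sigma'}|u-v+(2t_1,2t_2,t_3)|^2=|u-v|^2+\frac94.
\]
Both inequalities contradict $\diam(D)<\frac32$.
\end{proof}

Replacing $D$ by $-D$ if necessary, we assume that no cluster is a negative regular tetrahedron. Let $K$ be the abstract simplicial complex with vertex set $\Z^3$ whose maximal simplices are all the corners and all the positive regular tetrahedra. Three vertices of a unit cube, no two of them opposite, form either an equilateral triangle or half of a square, and in both cases they lie in a corner. Together with Lemma \ref{LemClusters}, this shows that every cluster is a simplex of $K$.

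Consequently, the functions $\varphi_\lambda$ are the barycentric coordinates of a continuous map $\varphi:\R^3\to|K|$. Let $\pi:|K|\to\R^3$ be the map which is the identity on vertices and is affine on each simplex. Then $|\pi(\varphi(x))-x|$ is bounded.

\begin{lemma}\label{LemCollapse}
There is a continuous map $r$ from $|K|$ to its $2$-skeleton such that $|\pi(r(y))-\pi(y)|\leq3\sqrt2$ for all $y\in|K|$.
\end{lemma}

\begin{proof}
Call a triangle of a $3$-dimensional complex \textit{free} if it lies in exactly one $3$-simplex. A $3$-simplex with a free triangle retracts onto the union of its other three triangles. Extending by the identity, we obtain a retraction of the complex which removes the interiors of the simplex and of the free triangle. In a locally finite complex this can be done simultaneously for any family of $3$-simplices having free triangles. We do it three times.
\begin{enumerate}
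\item Among the four-point sets listed above, the equilateral triangle of a corner lies only in that corner and in one regular tetrahedron. This tetrahedron is obtained by replacing $\lambda$ with $\lambda+(\epsilon_1,\epsilon_2,\epsilon_3)$, so it has the same sign as the corner. Thus every negative corner has a free triangle in $K$, and we remove all negative corners.
\item Among the same sets, a right triangle $\{\lambda,\lambda+\epsilon_1e_1,\lambda+\epsilon_2e_2\}$ lies only in one square and in two corners, given by $\epsilon_3=\pm1$. These corners have opposite signs. Thus every positive corner now has a free triangle, and we remove all positive corners.
\item Only regular tetrahedra remain, and no two of them share a triangle. We remove all of them.
\end{enumerate}
Let $r$ be the composition of the three retractions. Each one moves points only within simplices, and the image under $\pi$ of a simplex has diameter at most $\sqrt2$.
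\end{proof}

The map $\pi\circ r\circ\varphi:\R^3\to\R^3$ is continuous and moves points by a bounded amount, so it is surjective by Proposition \ref{PropOnto}. But its image lies in a countable union of triangles. This contradiction shows that $\Delta_3\geq\frac32$.

\begin{proof}[Proof of Theorem \ref{ThmZ3}]
We have shown that $\Delta_3=\frac32$, so $\dgh(\Z^3,\R^3)=\frac34$ by Theorem \ref{ThmFormula}. Using \eqref{Subadd} and $\Delta_1\leq1$, for all $n\geq3$ we obtain
\[
\dgh(\Z^n,\R^n)\leq\frac12\sqrt{n-\frac34\left\lfloor\frac n3\right\rfloor}<\frac{\sqrt n}2=\dha(\Z^n,\R^n).
\]
For $n=1$ and $n=2$ the two distances agree, by \cite{IMT} and Theorem \ref{ThmZ2}.
\end{proof}

\section{Distance from $\Z^n$ to $\R^n$ in high dimensions}\label{SecZn}

By \eqref{Subadd} and Fekete's lemma, the sequence $\Delta_n^2/n$ converges to its infimum. So by Theorem \ref{ThmFormula} the limit $\gamma$ exists, and
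\begin{equation}\label{GammaInf}
4\gamma^2=\inf_{n\geq1}\frac{\Delta_n^2}n.
\end{equation}
To prove Theorem \ref{ThmZn} we must show that this infimum lies in $\left(\frac12,\frac7{12}\right]$. Here and in Appendix \ref{SecApp} we use the normalized scalar product and norm
\[
\langle u,v\rangle:=\frac{u\cdot v}n,\qquad\|u\|:=\frac{|u|}{\sqrt n}.
\]

\subsection{A covering set of small diameter}

Fix an integer $q\geq2$ and let $k=q^5$. We choose a tournament on a set $\{1,\dots,N\}$, with $N>k$, such that for every set $B$ of at most $k$ vertices some vertex outside $B$ beats all the vertices of $B$. Such tournaments were found by Erd\H{o}s \cite{Er}: a random tournament fails with probability at most $\binom Nk(1-2^{-k})^{N-k}$, which is less than $1$ for large $N$. We use the following notation.

\begin{itemize}
\item $G:=\left\{0,\frac1q,\dots,\frac{q-1}q\right\}$ and $\Omega:=G^N$, both with the uniform probability measure. We take $n=q^N$ and identify $\R^n$ with the space of functions $\Omega\to\R$. Then $\langle f,g\rangle=\E[fg]$, and $\Z^n$ consists of the integer valued functions.
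\item $E_j$ is the operator which averages a function of $\omega\in\Omega$ over the coordinate $\omega_j$, and $\partial_j:=I-E_j$.
\item $\rho:=1-\frac1q$, and $T:=\prod_{j=1}^N(E_j+\rho\,\partial_j)$ is the noise operator (see \cite[Chapter 8]{OD}). We put $\langle f,g\rangle_T:=\langle f,Tg\rangle$ and $\|f\|_T^2:=\langle f,f\rangle_T$. The properties of $T$ that we need are listed in Lemma \ref{LemNoise}.
\item For $a\in G$, the function $\phi_a:G\to[-1,1]$ is given by $\phi_a(t)=a-1$ if $t<a$, and $\phi_a(t)=a$ otherwise. It is the error made by randomized rounding \cite{RT} with threshold $t$. Since $t<a$ has probability $a$,
\begin{equation}\label{Cov}
\E[\phi_a]=0,\qquad\E[\phi_a\phi_b]=\kappa(a,b):=\min(a,b)-ab\in[0,1].
\end{equation}
\end{itemize}

Let $x\in G^n$, that is, $x:\Omega\to G$. For $a\in G$, let $\chi_a^x$ be the indicator function of $\{\omega;x(\omega)=a\}$. We call an index $j$ \textit{influential} for $x$ if $\|\partial_j\chi_a^x\|_T>q^{-2}$ for some $a$. By Lemma \ref{LemNoise}b),
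\[
\sum_{j=1}^N\sum_{a\in G}\|\partial_j\chi_a^x\|_T^2\leq q\sum_{a\in G}\|\chi_a^x\|^2=q.
\]
So at most $q^5=k$ indices are influential for $x$. We may therefore choose an index $j(x)$ which is not influential for $x$ and which beats every index that is. We define $\ell_x\in\R^n$ by
\[
\ell_x(\omega):=\phi_{x(\omega)}(\omega_{j(x)})=\sum_{a\in G}\phi_a(\omega_{j(x)})\chi_a^x(\omega).
\]
As $\ell_x-x\in\Z^n$, the set
\begin{equation}\label{DefD}
D:=\{\ell_x;x\in G^n\}+\left[0,\tfrac1q\right]^n
\end{equation}
is a covering set for $\Z^n$.

\subsection{Proof that $\gamma\leq\sqrt{7/48}$}

We will compare $\ell_x$ with the function
\[
m_x:=\sum_{a\in G}\phi_a(\omega_j)E_j\chi_a^x,\qquad\text{where }j=j(x).
\]
Both functions take values in $[-1,1]$, so $\|\ell_x\|_T,\|m_x\|_T\leq1$. Their difference is $\sum_a\phi_a(\omega_j)\partial_j\chi_a^x$. Since $j$ is not influential for $x$, Lemma \ref{LemNoise}c) gives $\|\ell_x-m_x\|_T\leq q\cdot2q^{-2}=\frac2q$. Hence
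\begin{equation}\label{lvsm}
|\langle\ell_x,\ell_y\rangle_T-\langle m_x,m_y\rangle_T|\leq\frac4q\qquad\text{for all }x,y\in G^n.
\end{equation}

\begin{lemma}[Estimate for two points]\label{LemTwo}
For all $x,y\in G^n$ we have $\langle\ell_x,\ell_y\rangle_T\geq-\frac6q$.
\end{lemma}

\begin{proof}
By \eqref{lvsm} it is enough to show that $\langle m_x,m_y\rangle_T\geq-\frac2q$. Let $j=j(x)$ and $i=j(y)$.
\begin{itemize}
\item Suppose that $i=j$. By Lemma \ref{LemNoise}d) and \eqref{Cov},
\begin{equation}\label{SameIndex}
\langle m_x,m_y\rangle_T=\rho\sum_{a,b\in G}\kappa(a,b)\langle E_j\chi_a^x,E_j\chi_b^y\rangle_T.
\end{equation}
Every term is nonnegative, because $E_j$ and $T$ preserve nonnegativity.
\item Suppose that $i\neq j$. By symmetry we may assume that $j$ beats $i$. Then $j$ is not influential for $y$, since $i$ beats all indices which are. Lemma \ref{LemNoise}a),c) therefore give
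\[
\|\partial_jm_y\|_T=\Big\|\sum_{a\in G}\phi_a(\omega_i)E_i\partial_j\chi_a^y\Big\|_T\leq\frac2q.
\]
On the other hand $E_jm_x=0$ by \eqref{Cov}, so $m_x=\partial_jm_x$. Thus $\langle m_x,m_y\rangle_T=\langle m_x,\partial_jm_y\rangle_T\geq-\frac2q$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}[Estimate for one point]\label{LemOne}
For all $x\in G^n$ we have $2\|\ell_x\|^2-\|\ell_x\|_T^2\leq\frac7{24}+\frac9q$.
\end{lemma}

\begin{proof}
Let $j=j(x)$ and $\mu_a:=T^{1/2}E_j\chi_a^x$. By Lemma \ref{LemNoise}a), $\E[\mu_a]=\E[\chi_a^x]$, and $(\mu_a(\omega))_{a\in G}$ is a probability vector for every $\omega$.

We have $\ell_x^2=\sum_a\phi_a(\omega_j)^2(E_j\chi_a^x+\partial_j\chi_a^x)$. By Lemma \ref{LemNoise}a),c), the mean of $\phi_a(\omega_j)^2\partial_j\chi_a^x$ is at most $2q^{-2}$. Since $E_j\chi_a^x$ does not depend on $\omega_j$, we deduce that
\[
\|\ell_x\|^2\leq\E\Big[\sum_aa(1-a)\mu_a\Big]+\frac2q.
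\]
Next, \eqref{lvsm} and \eqref{SameIndex} with $y=x$ give
\[
\|\ell_x\|_T^2\geq\rho\,\E\Big[\sum_{a,b}\kappa(a,b)\mu_a\mu_b\Big]-\frac4q\geq\E\Big[\sum_{a,b}\kappa(a,b)\mu_a\mu_b\Big]-\frac5q.
\]
Finally, Lemma \ref{Lem724} says that $2\sum_aa(1-a)\mu_a-\sum_{a,b}\kappa(a,b)\mu_a\mu_b\leq\frac7{24}$ at every $\omega$.
\end{proof}

The quadratic form $Q(f):=\|f\|^2-\|f\|_T^2$ is positive semidefinite, so $Q(f-g)\leq2Q(f)+2Q(g)$. Combining this with Lemmas \ref{LemTwo} and \ref{LemOne}, for all $x,y\in G^n$ we get
\begin{align*}
\|\ell_x-\ell_y\|^2&=\|\ell_x-\ell_y\|_T^2+Q(\ell_x-\ell_y)\\
&\leq\left(2\|\ell_x\|^2-\|\ell_x\|_T^2\right)+\left(2\|\ell_y\|^2-\|\ell_y\|_T^2\right)-2\langle\ell_x,\ell_y\rangle_T
\leq\frac7{12}+\frac{30}q.
\end{align*}
So the covering set \eqref{DefD} and Equation \eqref{GammaInf} show that
\[
2\gamma\leq\frac{\diam(D)}{\sqrt n}\leq\sqrt{\frac7{12}+\frac{30}q}+\frac1q.
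\]
Letting $q\to\infty$ gives $\gamma\leq\sqrt{7/48}$.

\subsection{Proof that $\gamma>\sqrt{1/8}$}

Let $\psi$ be the function of Lemma \ref{LemEntropy}. As $\psi(\varepsilon)\to0$ when $\varepsilon\to0$, we can fix a number $s\in\left(0,\frac1{100}\right]$, independent of $n$, such that
\begin{equation}\label{Choices}
(32\,\psi(5s))^{1/4}<\frac1{12}.
\end{equation}
We will show that $\Delta_n^2\geq\left(\frac12+s^2\right)n$ for every $n$. Assume instead that some open covering set $D$ for $\Z^n$ satisfies
\begin{equation}\label{Assumption}
\|d-d'\|^2\leq\frac12+s^2\qquad\text{for all }d,d'\in D.
\end{equation}

Let $L:=\Z^n-h$, so that $\|v\|^2\geq\frac14$ for all $v\in L$. Given $z\in\R^n$, apply Proposition \ref{PropOnto}b) to $z+h$ and subtract $h$. We obtain a point $y(z)\in\R^n$ and a finitely supported probability measure $\nu_z$ on $L$, with mean $z$, such that
\begin{equation}\label{InD}
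y(z)-v\in D\qquad\text{for all $v$ in the support of }\nu_z.
\end{equation}
Translating $D$ and all the points $y(z)$ by the same vector, we may assume that $y(0)=0$.

Let $\xi$ be a uniform random point of $\{-1,1\}^n$, and let $V$ be a random vector whose law given $\xi$ is $\nu_{s\xi}$. Thus $\E[V\mid\xi]=s\xi$ and $\E[V]=0$. We write $H$ for Shannon entropy, with natural logarithms.

\begin{lemma}[Bounds for $y(s\xi)$ and $H(V)$]\label{LemSmall}
We have $\|y(s\xi)\|\leq3s$ for every value of $\xi$, and $H(V)\leq\psi(5s)n$.
\end{lemma}

\begin{proof}
Let $d\in D$. By \eqref{Assumption} and \eqref{InD}, $\|d+v\|^2\leq\frac12+s^2$ for all $v$ in the support of $\nu_0$. Averaging over $\nu_0$, which has mean zero, gives $\|d\|^2\leq\frac14+s^2$. We apply this to $d=y(s\xi)-V$ and take expectations given $\xi$. As $\|s\xi\|=s$, the result is
\[
\|y(s\xi)-s\xi\|^2+\E\left[\|V\|^2\mid\xi\right]-s^2\leq\frac14+s^2.
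\]
It follows that $\|y(s\xi)\|\leq(1+\sqrt2)s\leq3s$ and that $\E\|V\|^2\leq1$.

By \eqref{Assumption} and \eqref{InD}, any two points $v,v'$ of the support of $V$ then satisfy
\[
\|v-v'\|^2\leq\left(\sqrt{\tfrac12+s^2}+6s\right)^2\leq\frac12+10s.
\]
Since $\|v\|^2,\|v'\|^2\geq\frac14$, this implies $\langle v,v'\rangle\geq-5s$. So Lemma \ref{LemEntropy} applies with $\varepsilon=5s$.
\end{proof}

For each value $v$ of $V$, apply Lemma \ref{LemFlip} to the law of $\xi$ given $V=v$. This defines a random vector $\eta\in\{-1,1\}^n$ such that $(\eta,V)$ has the same law as $(\xi,V)$. By Jensen's inequality and the bound $H(\xi)-H(\xi\mid V)\leq H(V)$,
\[
\E\|\xi+\eta\|^2\leq\sqrt{\frac{32\,(n\log2-H(\xi\mid V))}n}\leq\sqrt{\frac{32\,H(V)}n}.
\]
So Lemma \ref{LemSmall} and \eqref{Choices} give
\begin{equation}\label{NearOpp}
\E\|\xi+\eta\|<\frac1{12}.
\end{equation}
Let $Y:=y(s\eta)$. Because $(\eta,V)$ and $(\xi,V)$ have the same law, almost surely
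\[
Y-V\in D,\qquad\|Y\|\leq3s,\qquad\E[V\mid\eta]=s\eta.
\]

Now take a second triple $(\xi',\eta',V')$ with the same law as $(\xi,\eta,V)$, such that $\xi'=-\xi$ and the two triples are independent given $\xi$. This is possible because $-\xi$ is uniform. Let $Y':=y(s\eta')$. Conditional independence gives $\E\langle V,V'\rangle=-s^2$, and hence
\[
\E\|V-V'\|^2\geq\frac12+2s^2.
\]
Conditioning on $\eta$ we find $\E\langle Y,V\rangle=s\,\E\langle Y,\eta\rangle$, and conditioning on $\xi$ we find $\E\langle Y,V'\rangle=-s\,\E\langle Y,\xi\rangle$. Therefore, by \eqref{NearOpp},
\[
\E\langle Y,V-V'\rangle=s\,\E\langle Y,\xi+\eta\rangle\leq3s^2\,\E\|\xi+\eta\|<\frac{s^2}4.
\]
The two triples play symmetric roles, so the same bound holds for $\E\langle Y',V'-V\rangle$. Altogether,
\begin{align*}
\E\|(Y-V)-(Y'-V')\|^2&\geq\E\|V-V'\|^2-2\,\E\langle Y,V-V'\rangle-2\,\E\langle Y',V'-V\rangle\\
&>\frac12+s^2.
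\end{align*}
As $Y-V$ and $Y'-V'$ lie in $D$, this contradicts \eqref{Assumption}. By \eqref{GammaInf} we conclude that $4\gamma^2\geq\frac12+s^2$, which completes the proof of Theorem \ref{ThmZn}.\qed

\appendix

\section{Probability lemmas used in Section \ref{SecZn}}\label{SecApp}

The first lemma gathers elementary properties of the noise operator. Part b) is the usual bound on noisy influences, cf.\ \cite[Chapters 2 and 8]{OD}.

\begin{lemma}\label{LemNoise}
Let $f,g:\Omega\to\R$, and let $\alpha,\beta$ be functions of the single coordinate $\omega_j$.
\begin{enumerate}[label=\alph*)]
\item $T$ is self-adjoint, commutes with all the $E_i$, and satisfies $0\leq T\leq I$. Both $T$ and $T^{1/2}$ preserve nonnegativity, constants and means. Moreover, $|\E[f]|\leq\|E_jf\|_T\leq\|f\|_T\leq\|f\|$.
\item $\sum_{i=1}^N\|\partial_if\|_T^2\leq q\|f\|^2$.
\item If $|\alpha|\leq1$, then $\|\alpha f\|_T\leq2\|f\|_T$.
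\item If $\E[\beta]=0$ and $f,g$ do not depend on $\omega_j$, then $\langle\alpha f,\beta g\rangle_T=\rho\,\E[\alpha\beta]\,\langle f,g\rangle_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $E_i$ are commuting orthogonal projections. So $f$ is the orthogonal sum of the functions $f_S:=\prod_{i\in S}\partial_i\prod_{i\notin S}E_if$, for $S\subseteq\{1,\dots,N\}$, and $Tf_S=\rho^{|S|}f_S$. In particular $\|f\|_T^2=\sum_S\rho^{|S|}\|f_S\|^2$, and $f_\emptyset=\E[f]$. Also, $T$ and $T^{1/2}$ are products of the averaging operators $rI+(1-r)E_i$, with $r=\rho$ and $r=\sqrt\rho$ respectively. These observations prove a).

The sum in b) equals $\sum_S|S|\rho^{|S|}\|f_S\|^2$, and $m\rho^m\leq\sum_{i\geq0}\rho^i=q$ for every integer $m\geq0$.

For c), let $A:=\prod_{i\neq j}(E_i+\sqrt\rho\,\partial_i)$. This operator commutes with multiplication by $\alpha$, and $\rho A^2\leq T\leq A^2$. Hence $\|\alpha f\|_T\leq\|\alpha Af\|\leq\|Af\|\leq\rho^{-1/2}\|f\|_T$, and $\rho\geq\frac12$.

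In d) we have $T(\beta g)=\rho\,\beta\,Tg$, and the random variables $\alpha\beta$ and $f\,Tg$ are independent.
\end{proof}

\begin{lemma}\label{Lem724}
Every probability measure $\mu$ on $[0,1]$ satisfies
\[
2\int a(1-a)\,d\mu(a)-\iint(\min(a,b)-ab)\,d\mu(a)\,d\mu(b)\leq\frac7{24}.
\]
\end{lemma}

\begin{proof}
The double integral equals $\int_0^1\Phi(t)^2dt$, where $\Phi(t):=\int(\mathbf 1_{t<a}-a)\,d\mu(a)$. Let $w(t)$ be the point of $\left[-\frac12,\frac12\right]$ closest to $1-2t$, so that $\int_0^1w=0$ and $\int_0^1w^2=\frac16$. The function $a\mapsto\int_0^aw-a(1-a)$ decreases on $\left[0,\frac14\right]$, equals $-\frac1{16}$ on $\left[\frac14,\frac34\right]$, and increases on $\left[\frac34,1\right]$. Therefore
\[
\int_0^1\Phi^2\geq2\int_0^1\Phi w-\int_0^1w^2
=2\int\left(\int_0^aw\right)d\mu(a)-\frac16
\geq2\int a(1-a)\,d\mu(a)-\frac18-\frac16.\qedhere
\]
\end{proof}

\begin{lemma}[Almost nonnegative scalar products force small entropy]\label{LemEntropy}
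Let $0<\varepsilon<1$, and let $V$ be a finitely supported random vector in $\Z^n-h$ with $\E[V]=0$ and $\E\|V\|^2\leq1$. If $\langle v,v'\rangle\geq-\varepsilon$ for all $v,v'$ in the support of $V$, then $H(V)\leq\psi(\varepsilon)n$, where
\[
\psi(\varepsilon):=\log\frac{1+\theta}{1-\theta}+2\theta\log\frac1\theta,\qquad\theta:=\varepsilon^{1/4}.
\]
\end{lemma}

\begin{proof}
We use the Knothe-Rosenblatt construction. Let $U$ be uniform in $[0,1]^n$, and write $V=F(U)$, where $V_i$ is the $U_i$-quantile of the conditional law of the $i$-th coordinate given $V_{<i}:=(V_1,\dots,V_{i-1})$. The function $g(u):=\sqrt3(2u-1)$ on $[0,1]$ has mean $0$ and variance $1$. Put
\[
c_S:=\E\Big[V\prod_{i\in S}g(U_i)\Big]\in\R^n,\qquad b_i:=\E[V_ig(U_i)],\qquad b:=\frac1n\sum_{i=1}^nb_i.
\]
Then $c_\emptyset=0$, and $\sum_S\|c_S\|^2\leq1$ by Bessel's inequality. Moreover $\sum_i\|c_{\{i\}}\|^2\geq\frac1n\sum_ib_i^2\geq b^2$. In particular $\tau:=b^2/3$ is at most $\frac13$.

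Since $|g|\leq\sqrt3$, the function $\prod_i(1-\tau g(u_i)g(u_i'))$ is a probability density on $[0,1]^n\times[0,1]^n$. Integrating $\langle F(u),F(u')\rangle$ against it and expanding the product, we obtain
\[
-\varepsilon\leq\sum_S(-\tau)^{|S|}\|c_S\|^2\leq-\tau b^2+\tau^2=-\frac29b^4.
\]
Thus $b\leq(9/2)^{1/4}\theta\leq\sqrt3\,\theta$.

Let $W_i$ be a copy of $V_i$ which is independent of it given $V_{<i}$, and let $Z_i:=V_i-W_i\in\Z$. Every bounded nondecreasing function $f$ on $[0,1]$ satisfies $\iint|f(u)-f(u')|\,du\,du'=2\int f(u)(2u-1)\,du$. Applying this to the conditional quantile functions gives $\E|Z_i|=\frac2{\sqrt3}b_i$, so $\sum_i\E|Z_i|\leq2\theta n$.

Finally, Gibbs' inequality for the probability distribution $m\mapsto\frac{1-\theta}{1+\theta}\theta^{|m|}$ on $\Z$ yields
\[
H(V_i\mid V_{<i})=H(Z_i\mid V_{<i},W_i)\leq H(Z_i)\leq\log\frac{1+\theta}{1-\theta}+\E|Z_i|\log\frac1\theta.
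\]
The lemma follows by summing over $i$.
\end{proof}

\begin{lemma}\label{LemFlip}
Let $\sigma$ be a probability measure on $\{-1,1\}^n$ and let $J:=n\log2-H(\sigma)$. There are random vectors $\xi,\eta$, both with law $\sigma$, such that $\E\|\xi+\eta\|^2\leq\sqrt{32J/n}$.
\end{lemma}

\begin{proof}
The number $J$ is the relative entropy of $\sigma$ with respect to the uniform measure. Marton's transportation inequality \cite{Ma} states that these two measures can be coupled so that the expected number of differing coordinates is at most $\sqrt{nJ/2}$. Let $\zeta$ be uniform, and use this coupling to generate $\xi$ from $\zeta$ and $\eta$ from $-\zeta$. On average, $\xi$ and $-\eta$ differ in at most $\sqrt{2nJ}$ coordinates. Each of these contributes $\frac4n$ to $\|\xi+\eta\|^2$, and the other coordinates contribute nothing.
\end{proof}

\end{document}
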